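\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\AC}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\CZ}{\mu_{\scriptscriptstyle\mathrm{CZ}}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

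\title{Hofer's geometry and Floer theory beyond the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nondegenerate Hamiltonian path on any closed symplectic manifold has as many periodic orbits in the action window cut out by its one-sided Hofer seminorms as the integral Arnold conjecture provides in total. This removes the quantum limit from a theorem of Kerman and improves his count. We also settle his question of whether a quasi-autonomous path which is not length minimizing must have two extra orbits, with a sharp bound on the length.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$. Its \emph{quantum limit} $\hbar$ is the supremum, over all compatible almost complex structures $J$, of the least area of a nonconstant $J$-holomorphic sphere. Kerman \cite{ke} proved that a Hamiltonian path of Hofer length less than $\hbar$ which can be shortened has many periodic orbits of controlled action and index. He also asked whether a path which can be shortened must have more orbits than the Arnold conjecture predicts.

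We show that the first statement needs no bound on the length, and we raise the count. The answer to the question does depend on the length, but the threshold is not $\hbar$. It is a topological quantity, which may be zero or infinite. Our tools are the integral Floer theory of Bai and Xu \cite{bx1,bx2} and an elementary construction of Hamiltonian loops with a fixed maximum.

\subsection{Definitions}

We keep the conventions of \cite{ke}. A {\bf Hamiltonian} is a smooth function $H$ on $S^1\times M$, where $S^1=\R/\Z$, and we always assume that each $H_t$ has mean zero. Its flow $\phi^t_H$ is determined by $\om(X_H,\cdot)=-dH_t$. Put
$$
\|H\|^+=\int_0^1\max_M H_t\,dt,\qquad \|H\|^-=-\int_0^1\min_M H_t\,dt .
$$
The Hofer length of the path $\phi^t_H$, $t\in[0,1]$, is $\|H\|=\|H\|^++\|H\|^-$. Write $G\sim H$ if the paths $\phi^t_G$ and $\phi^t_H$ are homotopic with fixed endpoints, and set
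$$
\rho^\pm(H)=\inf_{G\sim H}\|G\|^\pm .
$$
The path {\bf minimizes $\rho^+$} if $\rho^+(H)=\|H\|^+$. It is {\bf length minimizing} if $\|H\|\le\|G\|$ for all $G\sim H$. A point $P$ is a {\bf fixed maximum} of $H$ if it is a global maximum of every $H_t$. We call $H$ {\bf quasi-autonomous} if it has a fixed maximum and a fixed minimum. This is a necessary condition for minimizing length \cite{bp,lm}.

Let $\PP(H)$ be the set of contractible $1$-periodic orbits. If they are all nondegenerate, $H$ is a {\bf Floer Hamiltonian}. An orbit $x$ with a spanning disc $u$ has action
$$
\AC_H(x,u)=\int_0^1H_t(x(t))\,dt-\int u^*\om
$$
and, if it is nondegenerate, a Conley--Zehnder index $\CZ(x,u)$. A critical point $p$ of a $C^2$-small Morse function, with its constant disc, has index $\ind(p)-n$. Adding a sphere $A\in\pi_2(M)$ to $u$ lowers the action by $\om(A)$ and the index by $2c_1(A)$.

Define $N\ge0$ by $c_1(\pi_2(M))=N\Z$. For $j\in\Z/2N$, let $b_j$ be the rank of the group $\bigoplus_{i\equiv j}\Ho_i(M;\Z)$, and let $\tau_j$ be the least number of generators of its torsion subgroup. Set
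$$
\SB(M)=\sum_j b_j,\qquad \B(M)=\SB(M)+2\sum_j\tau_j .
$$
Bai and Xu \cite{bx1} proved that every Floer Hamiltonian has at least $\B(M)$ contractible orbits.

\subsection{Results}

The main theorem of \cite{ke} concerns a Floer Hamiltonian with $\|H\|<\hbar$ whose path does not minimize $\rho^+$. It finds orbits with index in $[-n,n]$ and action in $[-\|H\|^-,\|H\|^+)$. Their number is at least the least number of generators of $\Ho_*(M;\Z)$. We prove the following.

\begin{Theorem}\label{main}
Let $H$ be any Floer Hamiltonian on $(M,\om)$. At least $\B(M)$ distinct orbits $x\in\PP(H)$ have a spanning disc $u$ with
\begin{equation}\label{window}
-n\le\CZ(x,u)\le n\quad\text{and}\quad-\rho^-(H)\le\AC_H(x,u)\le\rho^+(H).
\end{equation}
More precisely, for each $j\in\Z/2N$ at least $b_j+\tau_j+\tau_{j-1}$ of these orbits satisfy $\CZ+n\equiv j$.
\end{Theorem}

This contains Theorems 1.1 and 1.9 of \cite{ke}, and its count is strictly larger whenever $\Ho_*(M;\Z)$ has torsion. It also contains the bound of \cite{bx1}, which says nothing about actions. Over a field, a statement of this kind can be extracted from the theory of spectral invariants and barcodes \cite{oh1,uz}. The new point is that torsion at all primes is counted at once, inside the window, by geometrically distinct orbits.

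The count cannot be raised on a manifold that has a Morse function with $\B(M)$ critical points. A small such function on $\C P^n$ shows that none of the four inequalities in \eqref{window} can be made strict. By \cite{oa}, one cannot replace $\B(M)$ with the stable Morse number, even for simply connected $M$. We do not claim that $\B(M)$ is optimal on every manifold; the fundamental group can force further orbits \cite{op}.

The quantum limit also disappears from \cite[Theorem 1.2]{ke}.

\begin{Theorem}\label{degenerate}
If the path of an arbitrary Hamiltonian $H$ does not minimize $\rho^+$, then some $x\in\PP(H)$ has a spanning disc $u$ with $-\|H\|^-\le\AC_H(x,u)<\|H\|^+$.
\end{Theorem}

One orbit is all that can be expected here, in view of the Hamiltonian diffeomorphisms with a single fixed point in \cite{jy}.

We turn to the extra orbits. Let $r(M,\om)$ be the infimum of the positive values of $\om$ on $\pi_2(M)$, with $\inf\emptyset=\infty$. By \cite[Theorem 1.4]{ke}, a quasi-autonomous Floer Hamiltonian with $\|H\|<r(M,\om)$ which is not length minimizing has at least $\SB(M)+2$ contractible orbits; see \cite{kl} for the aspherical case. Question 1.5 of \cite{ke} asks whether this holds in general. We read the question for quasi-autonomous paths, since any path can be made non-minimizing by a small detour. The answer is governed by
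$$
r^+(M,\om)=\inf\{\om(A)\mid A\in\pi_2(M),\ \om(A)>0,\ c_1(A)>0\}.
$$
The existence of such classes is also the condition in Ginzburg and G\"urel's work on the Conley conjecture \cite{gg}.

\begin{Theorem}\label{extra}
Let $H$ be a Floer Hamiltonian with $\|H\|\le r^+(M,\om)$. Suppose either that $H$ has a fixed maximum and does not minimize $\rho^+$, or that $H$ is quasi-autonomous and not length minimizing. Then $H$ has at least $\B(M)+2$ contractible $1$-periodic orbits.
\end{Theorem}

\begin{Theorem}\label{sharp}
Suppose that $n\ge2$, and that $A\in\pi_2(M)$ satisfies $\om(A)>0$ and $c_1(A)>0$.
\begin{enumerate}
\item[(a)] For every Floer Hamiltonian $F$ there are quasi-autonomous Hamiltonians $H\sim F$ with $\|H\|$ arbitrarily large.
\item[(b)] Let $f$ be a time-independent Hamiltonian with a unique global maximum point and a unique global minimum point. There is a quasi-autonomous $H\sim f$ with
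$$
\|H\|^+=\|f\|^++\om(A)\quad\text{and}\quad\|H\|^-=\|f\|^- .
$$
\end{enumerate}
\end{Theorem}

Equivalent Hamiltonians have the same number of contractible orbits, and for a Floer Hamiltonian this number has the parity of $\SB(M)$. Together with the first example below, which covers $n=1$, the two theorems give a complete answer.

\begin{Corollary}\label{answer}
Kerman's question has a positive answer on $(M,\om)$ if and only if $r^+(M,\om)=\infty$ or no Floer Hamiltonian on $M$ has exactly $\SB(M)$ contractible orbits. If $M$ has a Morse function with $\B(M)$ critical points, then $r^+(M,\om)$ cannot be replaced by any larger number in Theorem \ref{extra}.
\end{Corollary}

For the last assertion, apply part (b) to a small Morse function. The loops behind Theorem \ref{sharp} also exist on manifolds that are not uniruled. This conflicts with a statement in the literature; see Remark \ref{uniruled}.

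\subsection{Examples}

We have $r^+=\infty$ if $\om$ or $c_1$ vanishes on $\pi_2(M)$, or if $M$ is negative monotone. If $r^+$ is finite, then $r^+=r$. Indeed, when $r>0$, either $c_1$ is a positive multiple of $\om$ on $\pi_2(M)$, or there is a class of zero area and positive Chern number, whose multiples can be added to a class of area $r$. When $r=0$, choose $A_1$ with $c_1(A_1)=N$. The group $\om(\ker c_1)+\Z\,\om(A_1)$ is dense in $\R$, and hence so is $\om(\ker c_1)+\Z_{>0}\,\om(A_1)$.

\subsubsection{The sphere}
On the unit sphere, $r^+=4\pi$. Let $z$ be the height function. For $2\pi<\upsilon<4\pi$ the Hamiltonian $\upsilon z$ has two orbits and length $2\upsilon$. It is equivalent to the shorter Hamiltonian $(\upsilon-4\pi)z$.

\subsubsection{A product of spheres}
Give the factors of $S^2\times S^2$ the areas $1$ and $\sqrt2$. Then $\hbar\ge1$ and $r^+=0$. So there are arbitrarily short quasi-autonomous Floer Hamiltonians which are not length minimizing and have exactly four orbits. The question thus has a negative answer even far under the quantum limit.

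\subsubsection{Enriques surfaces}
Here $N=0$, $r^+=\infty$, $\SB=12$ and $\B=16$, while $\Ho_*(M;\Z)$ has $14$ generators. Theorem \ref{main} gives $16$ orbits in the window. Theorem \ref{extra} gives $18$ orbits in all, for non-minimizing quasi-autonomous paths of any length.

\section{Floer theory without the quantum limit}

\subsection{Starting data}

Let $\Gamma=\pi_2(M)/(\ker\om\cap\ker c_1)$, and let $\Gamma_0\subset\Gamma$ be the kernel of $c_1$. The Novikov ring $\Lambda$ consists of the sums $\sum m_AT^A$, with $A\in\Gamma$ and $m_A\in\Z$, which have finitely many nonzero terms below each area. Let $\Lambda_0$ be the corresponding ring for $\Gamma_0$. Since $\om$ is injective on $\Gamma_0$, this is a principal ideal domain \cite[Theorem 4.2]{hs}, and $\Lambda_0/p\Lambda_0$ is a field for each prime $p$.

A {\bf capped orbit} is an orbit with a spanning disc, taken modulo $\ker\om\cap\ker c_1$. The capped orbits of a Floer Hamiltonian generate a graded $\Lambda$-module $\CF(H)$, on which $T^A$ acts by adding $A$ to the disc. The action of a chain is the largest action of a generator appearing in it.

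Let $\CM$ be the integral Morse complex of a Morse--Smale pair, and put $D=\CM\otimes\Lambda$ with the Morse differential. We give $T^Ap$ the degree $\ind(p)-n-2c_1(A)$ and the action $-\om(A)$. Each $D^A=T^A\CM$ is a direct summand of $D$ as a complex of abelian groups.

\subsection{The integral Floer package}

We use the following properties of the theory constructed in \cite{bx2} for all closed symplectic manifolds. The sign of the Hamiltonian there is opposite to ours. For semipositive manifolds these facts go back to \cite{hs,pss}.

\begin{description}
\item[F1] $\CF(H)$ has a $\Lambda$-linear differential $\p$ of degree $-1$ which lowers action \cite[Theorems A and K]{bx2}.

\item[F2] There are continuation chain maps $\CF(G)\to\CF(H)$ which raise action by at most $\|H-G\|^+$. A composition of continuation maps is chain homotopic to a continuation map \cite[Theorems B and K]{bx2}.

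\item[F3] There are $\Lambda$-linear chain maps $\Phi_H\colon D\to\CF(H)$ and $\Psi_H\colon\CF(H)\to D$ of degree zero, compatible with continuation maps up to homotopy, and $\Phi_H$ is an isomorphism on homology \cite[Theorems E and F]{bx2}. The composition $\Psi_H\Phi_H$ is homotopic to a map $\id+E$ which counts holomorphic spheres. Here $\id$ comes from the constant spheres, and $E$ strictly lowers action. See \cite[Theorem C]{bx1}, and the discussion of the Seidel map in \cite[\S1.1]{bx2}, applied to the constant loop.

\item[F4] By construction, the coefficients of $\Phi_H$ and $\Psi_H$ are virtual counts of the compactified moduli spaces of \cite{pss}. Such a count is $0$ if the space is empty. It is $\pm1$ if the space is a single regular solution without breaking or bubbles.
\end{description}

For $\Phi_H$, these moduli spaces consist of half gradient lines attached to {\bf left caps}. A left cap is a finite energy solution $u\colon\R\times S^1\to M$ of
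\begin{equation}\label{cap}
\p_su+J\bigl(\p_tu-\eta(s)X_H(u)\bigr)=0,
\end{equation}
where $\eta$ is nondecreasing, equal to $0$ for $s\ll0$ and to $1$ for $s\gg0$. A left cap converging to the orbit $x$ is a spanning disc for $x$, and
\begin{equation}\label{energy}
\int|\p_su|^2=\int\dot\eta(s)H_t(u)\,ds\,dt-\AC_H(x,u)\le\|H\|^+-\AC_H(x,u).
\end{equation}
For a broken or bubbled configuration the same holds, with the total energy on the left and the total spanning disc on the right. Thus $\Phi_H$ raises action by at most $\|H\|^+$. In the same way $\Psi_H$ raises action by at most $\|H\|^-$; compare \cite[\S2.4]{ke}.

The inverse $\sum_i(-E)^i$ of $\id+E$ is a chain map which does not raise action. We replace $\Psi_H$ by $(\id+E)^{-1}\Psi_H$. The action estimate is unchanged, and from now on $\Psi_H\Phi_H$ is homotopic to the identity.

\subsection{Two rank computations}

The first is the counting argument of \cite{bx1}, with the excess recorded.

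\begin{Lemma}\label{count}
A Floer Hamiltonian $H$ has at least $b_j+\tau_j+\tau_{j-1}$ orbits with $\CZ+n\equiv j$. The number $\#\PP(H)-\B(M)$ is even. If it is zero, then each map $\p\colon\CF_{k+1}(H)\to\CF_k(H)$ vanishes modulo some prime.
\end{Lemma}

\begin{proof}
Let $j=k+n$. The $\Lambda_0$-module $\CF_k(H)$ is free, with one generator for each orbit of index $k$ modulo $2N$. By F3 the homology in degree $k$ is $\bigoplus_{i\equiv j}\Ho_i(M;\Z)\otimes\Lambda_0$. If $d_k$ is the rank of $\p\colon\CF_{k+1}\to\CF_k$, then $\CF_k$ has rank $b_j+d_k+d_{k-1}$.

Choose a prime $p$ for which the torsion of $\bigoplus_{i\equiv j}\Ho_i(M;\Z)$, tensored with $\Z/p$, has dimension $\tau_j$. Exactly $\tau_j$ of the $d_k$ nonzero elementary divisors of $\p$ are then divisible by $p$. Hence $d_k-\tau_j$ is the rank of $\p$ modulo $p$. All three claims follow, because $\#\PP(H)-\B(M)=2\sum_{k\in\Z/2N}(d_k-\tau_{k+n})$.
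\end{proof}

For a finitely generated abelian group $X$, write $b(X)$ for its rank and $\tau(X)$ for the least number of generators of its torsion subgroup.

\begin{Lemma}\label{rank}
Let $C$ be a complex of finitely generated free abelian groups, and let $\Theta\colon C\to C$ be a chain map inducing the identity on homology. The rank of $\Theta$ on $C_k$ is at least
$$
b(\Ho_k(C))+\tau(\Ho_k(C))+\tau(\Ho_{k-1}(C)).
$$
\end{Lemma}

\begin{proof}
Let $B_k\subset Z_k$ be the boundaries and the cycles, and let $S_k\subset Z_k$ be the preimage of the torsion of $\Ho_k(C)$. The map $\Theta$ preserves the filtration $S_k\subset Z_k\subset C_k$, so its rank is at least the sum of its ranks on the three graded pieces.

On $Z_k/S_k$ it is the identity, of rank $b(\Ho_k(C))$. The free group $\Theta(S_k)$ surjects onto $S_k/B_k$, so it has rank at least $\tau(\Ho_k(C))$. Finally, the differential identifies $C_k/Z_k$ with $B_{k-1}$, which has finite index in $S_{k-1}$. The rank on this piece is therefore at least $\tau(\Ho_{k-1}(C))$.
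\end{proof}

\subsection{A lower bound for the number of central orbits}

Fix numbers $a_-\le a_+$. Adapting a term of \cite{ke}, call an orbit {\bf central} if it has a spanning disc with index in $[-n,n]$ and action in $[a_-,a_+]$. As in \cite{ch,ke}, we find central orbits by factoring a map homotopic to the identity through them. The difficulty is that one orbit may enter the window with several discs. We deal with this by merging the overlapping translates of the window.

\begin{Proposition}\label{central}
Let $k\in\Z$ and $j=k+n$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The group $\om(\Gamma_0)$ is dense in $\R$, and $a_-<a_+$.
\item[(ii)] The group $\om(\Gamma_0)$ is discrete, and there are chain maps $\Phi\colon D\to\CF(H)$ and $\Psi\colon\CF(H)\to D$ with $\Psi\Phi$ homotopic to the identity. In degree $k$, they raise action by at most $a_+$ and $-a_-$, respectively.
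\end{enumerate}
Then at least $b_j+\tau_j+\tau_{j-1}$ central orbits have index $k$ modulo $2N$.
\end{Proposition}

\begin{proof}
For $A\in\Gamma$ put $j(A)=j+2c_1(A)$, so that $\Ho_k(D^A)=\Ho_{j(A)}(M;\Z)$. Let
$$
I=\{A\in\Gamma\mid 0\le j(A)\le2n\},\qquad U=\bigcup_{A\in I}\bigl[a_--\om(A),\,a_+-\om(A)\bigr].
$$
If $\bar x$ is a capped orbit of index $k$, then $T^{-A}\bar x$ has index $j(A)-n$ and action $\AC_H(\bar x)+\om(A)$. So the underlying orbit is central exactly when $\AC_H(\bar x)\in U$.

If $I$ is empty, the claimed bound is zero, because $\Ho_{2n}(M;\Z)$ has no torsion. If $U=\R$, every orbit of index $k$ modulo $2N$ is central, and Lemma \ref{count} applies. This settles case (i), since $I$ is $\Gamma_0$-invariant.

Now assume (ii), with $U\ne\R$. The set $I$ is a finite union of cosets of $\Gamma_0$, so $U$ is a locally finite union of intervals. If $\Gamma_0$ is trivial, $U$ is compact, and otherwise $U$ is a proper periodic subset of $\R$. In both cases the components of $U$ are compact intervals, and $\Gamma_0$ permutes them freely with finitely many orbits. Choose one component $U_1,\dots,U_l$ from each orbit.

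Two cappings of one orbit with the same index differ by an element of $\Gamma_0$. Hence distinct capped orbits of index $k$ with actions in $U_1\cup\dots\cup U_l$ have distinct underlying orbits, all of them central. It remains to count these capped orbits.

Write $U_i=[u_-,u_+]$, and let $I_i$ be the finite set of those $A\in I$ whose interval lies in $U_i$. Put $C^i=\bigoplus_{A\in I_i}D^A$. The inclusion $\sigma\colon C^i\to D$ and the projection $\pi\colon D\to C^i$ are chain maps, so $\Theta=\pi\Psi\Phi\sigma$ is homotopic to the identity of $C^i$.

In degree $k$, the image of $\Phi\sigma$ has action at most $u_+$, because $a_+-\om(A)\le u_+$ for $A\in I_i$. If a chain of degree $k$ has action less than $u_-$, its image under $\Psi$ has action less than $u_--a_-$. Since $u_--a_-\le-\om(A)$ for all $A\in I_i$, this image is killed by $\pi$. Thus, in degree $k$, the map $\Theta$ factors through the free abelian group on the capped orbits of index $k$ with action in $U_i$. By Lemma \ref{rank}, their number is at least
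$$
b(\Ho_k(C^i))+\tau(\Ho_k(C^i))+\tau(\Ho_{k-1}(C^i)).
$$

As $A$ runs through $I_1\cup\dots\cup I_l$, the integer $j(A)$ takes each value in $[0,2n]$ congruent to $j$ exactly once. Sum over $i$. Since $b$ is additive, $\tau$ is subadditive, and $\Ho_{2n}(M;\Z)$ has no torsion, the total is at least $b_j+\tau_j+\tau_{j-1}$.
\end{proof}

\subsection{Comparing homotopic Hamiltonian paths}

\begin{Lemma}\label{compare}
Let $G\sim H$ be Floer Hamiltonians.
\begin{enumerate}
\item[(a)] If $\om(\Gamma_0)$ is discrete, then for each $k$ there is a composition of continuation maps $\CF(G)\to\CF(H)$ which does not raise action in degree $k$.
\item[(b)] If $y\in\CM_{2n}$ is the fundamental cycle, then $\Phi_H(y)$ is homologous to a cycle of action at most $\|G\|^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Join $G$ to $H$ by a smooth family of equivalent Hamiltonians $H^s$. They are all Floer Hamiltonians. Their capped orbits correspond to each other, with the same actions and indices; see \cite{sc} and \cite[Proposition 2.6]{ke}.

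(a) The actions in degree $k$ form a finite union of cosets of $\om(\Gamma_0)$, independent of $s$. Distinct values therefore differ by at least some $\delta>0$. Subdivide the family so that $\|H^{s_{i+1}}-H^{s_i}\|^+<\delta$. By F2, each continuation map raises action by less than $\delta$, and so does not raise it in degree $k$.

(b) Let $c(s)$ be the infimum of the actions of the cycles homologous to $\Phi_{H^s}(y)$. By F2 and F3, $c$ is continuous. Usher \cite{us} proved that in a filtered Floer--Novikov complex over a Noetherian ring this infimum is attained for every nonzero homology class. So $c$ takes values in a fixed countable set and is constant. Its value at $G$ is at most $\|G\|^+$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose first that $\om(\Gamma_0)$ is dense. The sum $\rho^+(H)+\rho^-(H)$ dominates the spectral norm of $\phi^1_H$, which is positive because $\phi^1_H\ne\id$ \cite{oh2}. So case (i) of Proposition \ref{central} applies with $a_\pm=\pm\rho^\pm(H)$.

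Now suppose that $\om(\Gamma_0)$ is discrete. The actions of the capped orbits with index in $[-n,n]$ form a closed discrete set. We can therefore choose $G\sim H$ and $F\sim H$ so that the intervals
$$
[-\|F\|^-,\|G\|^+]\supset[-\rho^-(H),\rho^+(H)]
$$
contain the same points of this set.

Fix $k$. Lemma \ref{compare}(a) gives maps $\sigma_1\colon\CF(G)\to\CF(H)$ and $\sigma_2\colon\CF(H)\to\CF(F)$ which do not raise action in degree $k$. Put $\Phi=\sigma_1\Phi_G$ and $\Psi=\Psi_F\sigma_2$. By F2 and F3, $\Psi\Phi$ is homotopic to $\Psi_F\Phi_F$, and hence to the identity. Case (ii) of Proposition \ref{central} applies with $a_+=\|G\|^+$ and $a_-=-\|F\|^-$.

In both cases, summing over $k\in\Z/2N$ gives $\B(M)$ orbits. \qed

\section{Proof of Theorem \ref{degenerate}}

Choose Floer Hamiltonians $H^i\to H$ in $C^\infty$, and capped orbits $(x_i,u_i)$ of $H^i$ satisfying \eqref{window}. After passing to a subsequence, $x_i$ converges to some $x\in\PP(H)$. If $\om(\pi_2(M))$ is dense, then so are the actions of the discs spanning $x$. One of them lies in $[-\|H\|^-,\|H\|^+)$, which has nonempty interior.

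Otherwise the actions of $x$ form a closed discrete set. Attaching thin cylinders to the $u_i$ gives discs for $x$ with actions $\AC_{H^i}(x_i,u_i)+o(1)$. Also $|\rho^\pm(H^i)-\rho^\pm(H)|\le\|H^i-H\|\to0$. Hence one of these discs has action in $[-\rho^-(H),\rho^+(H)]\subset[-\|H\|^-,\|H\|^+)$. \qed

\section{Proof of Theorem \ref{extra}}

If $H$ is not length minimizing, then $\rho^+(H)<\|H\|^+$ or $\rho^-(H)<\|H\|^-$. Passing to $-H_{1-t}$ reverses the orbits and exchanges the two signs. So we may assume that $H$ has a fixed maximum $P$ and that $\rho^+(H)<\|H\|^+$. Multiplying $H$ by a constant slightly less than one preserves these conditions, the nondegeneracy, and the number of orbits. We may therefore also assume that $\|H\|<r^+(M,\om)$.

Let $\bar P$ be the constant orbit $P$ with its constant disc. Its action is $\|H\|^+$. The constant map to $P$ solves \eqref{cap}, and the linearized operator at this solution has index $n-\CZ(\bar P)$ \cite{pss}.

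This operator is injective. Indeed, an element $\xi$ of its kernel solves \eqref{cap} on $T_PM$ for the quadratic part $S_t\le0$ of $H_t$, and it decays as $s\to+\infty$. The identity in \eqref{energy} gives
$$
\int|\p_s\xi|^2=\int\dot\eta(s)S_t(\xi)\,ds\,dt\le0,
$$
so $\xi=0$. It follows that $\CZ(\bar P)\ge n$, and that the constant solution is regular when equality holds.

\medskip
\noindent{\bf Case 1: $\CZ(\bar P)>n$.} Suppose that $T^A\bar P$ satisfies \eqref{window}. The index bound gives $c_1(A)>0$. The action bounds give
$$
0<\|H\|^+-\rho^+(H)\le\om(A)\le\|H\|^++\rho^-(H)\le\|H\|<r^+(M,\om),
$$
which contradicts the definition of $r^+$. So $P$ is not among the $\B(M)$ orbits of Theorem \ref{main}. The parity statement of Lemma \ref{count} then yields $\#\PP(H)\ge\B(M)+2$.

\medskip
\noindent{\bf Case 2: $\CZ(\bar P)=n$.} Here we adapt the method of homologically essential maxima \cite{po,sc,oh1,kl}. Choose the Morse function so that $P$ is its only local maximum. Then $P\in\CM_{2n}$ is the fundamental cycle.

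By \eqref{energy}, every configuration contributing to the coefficient of $\bar P$ in $\Phi_H(P)$ has zero energy. The moduli space therefore consists of the constant cap with the constant gradient line. It is regular, since the cap is regular and the unstable manifold of $P$ is open. By F4 the coefficient is $\pm1$.

Choose $G\sim H$ with $\|G\|^+<\|H\|^+$. By Lemma \ref{compare}(b), $\Phi_H(P)$ is homologous to a cycle whose action is less than that of $\bar P$. The difference of the two cycles is a boundary in which $\bar P$ has coefficient $\pm1$. Hence $\p\colon\CF_{n+1}(H)\to\CF_n(H)$ is nonzero modulo every prime, and Lemma \ref{count} gives $\#\PP(H)\ge\B(M)+2$. \qed

\section{Proof of Theorem \ref{sharp}}

We compose the given path with a contractible loop. The loop is the commutator of a circle action, defined only near a sphere, with a map carrying one pole of the sphere to the other. For another way to obtain loops from a circle action on an open subset, see \cite{ki}.

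\subsection{Preparations}

Let $a=\om(A)$, and choose integers $k_2,\dots,k_n$ with $2+\sum k_i=c_1(A)$. For small $\delta>0$ consider the symplectic quotient
$$
W_\delta=\Bigl\{(w_0,w_1,z)\in\C^2\times\C^{n-1}\Bigm|\pi\bigl(|w_0|^2+|w_1|^2+\textstyle\sum k_i|z_i|^2\bigr)=a,\ |z|<\delta\Bigr\}\big/S^1,
$$
where the circle acts with weights $(1,1,k_2,\dots,k_n)$. The sphere $\Sigma=\{z=0\}$ has area $a$, and its normal bundle has degree $\sum k_i$. Its poles are $p_0=\Sigma\cap\{w_1=0\}$ and $p_1=\Sigma\cap\{w_0=0\}$.

Taking $w_0$ real and positive makes $(w_1,z)$ Darboux coordinates centered at $p_0$. Similarly, $(w_0,z)$ are Darboux coordinates centered at $p_1$. Let $\mathsf m\subset\Sigma$ be the closed meridian on which $w_0,w_1\ge0$.

\begin{Lemma}\label{immersion}
For small $\delta$ there is a symplectic immersion $\iota\colon W_\delta\to M$ which is injective on every closed meridian of $\Sigma$, and for which $\iota(p_0)$ has no other preimage in $\Sigma$.
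\end{Lemma}

\begin{proof}
We use Gromov's h-principle for isosymplectic immersions of positive codimension \cite[\S3.4.2]{gr}, \cite[\S16.4]{em}; see also \cite{li}. It says that a map which pulls back the symplectic class correctly, and is covered by a symplectic bundle monomorphism, is homotopic to an isosymplectic immersion. Symplectic vector bundles over $S^2$ are classified by rank and degree, and $n\ge2$. So there is such an immersion $\Sigma\to M$ in the class $A$.

After a small perturbation and a reparameterization by Moser's theorem, only finitely many pairs of points have the same image. After a generic rotation of $\Sigma$, no such pair lies on a closed meridian, and in particular none contains a pole. The normal bundle has degree $c_1(A)-2$. The symplectic neighborhood theorem therefore extends the immersion to $W_\delta$.
\end{proof}

We are free to shrink $\delta$ and to compose $\iota$ with a Hamiltonian diffeomorphism of $M$. Put $P=\iota(p_0)$ and $Q=\iota(p_1)$.

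Let $h$ be one of the functions $\pi|w_1|^2$ and $\pi(|w_1|^2-|w_0|^2)$ on $W_\delta$. Its flow $R_t$ has period one, fixes the poles and permutes the meridians. By Lemma \ref{immersion} and compactness, $\mathsf m$ has a connected neighborhood $V$ on which $e_t=\iota\circ R_t$ is injective for all $t$.

Let $\psi$ be the time-one map of a Hamiltonian isotopy with compact support in $V$. Define
$$
\Delta=h\circ\psi-h,\qquad
\Delta_t=\begin{cases}\Delta\circ e_t^{-1}&\text{on }e_t(V),\\0&\text{elsewhere in }M.\end{cases}
$$

\begin{Lemma}\label{loop}
There is a contractible loop $\gamma_t$ in $\Ham(M,\om)$, based at the identity, such that for every Hamiltonian $F$ the path $\gamma_t\phi^t_F$ is generated by the Hamiltonian
$$
(\Delta_t+F_t)\circ\gamma_t^{-1}.
$$
The loop fixes every point outside $\iota(W_\delta)$. It fixes $\iota(p_i)$ if $\psi(p_i)$ is a pole.
\end{Lemma}

\begin{proof}
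Extend $\chi_t=e_t\psi e_t^{-1}$ to $M$ by the identity, and set $\gamma_t=\chi_0^{-1}\chi_t$. The isotopy from $\psi$ to the identity contracts this loop. The claims about fixed points hold because $\chi_t(x)$ is independent of $t$ at those points.

For $t$ near any $t_0$, the support of $R_t\psi R_{-t}$ lies in $R_{t_0}(V)$, where $\iota$ is an embedding. So we may compute in $W_\delta$. There $\chi_t=R_t\psi R_{-t}$, and its velocity is the Hamiltonian vector field of $L_t=h-h\circ\chi_t^{-1}$. Moreover
$$
L_t\circ\chi_t=h\circ\chi_t-h=\Delta\circ R_{-t}.
$$
Thus $\gamma_t$ is generated by $L_t\circ\chi_0=\Delta_t\circ\gamma_t^{-1}$. This has mean zero, since $\psi$ has compact support and preserves volume. The composition formula for Hamiltonian flows completes the proof.
\end{proof}

\subsection{Proof of part (a)}

Replacing $A$ by a multiple, we may take all $k_i\ge1$. Let $h=\pi(|w_1|^2-|w_0|^2)$. Then $-a\le h\le a$, with equality only at $p_0$ and $p_1$, respectively. In the coordinates at these points,
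\begin{equation}\label{poles}
h=-a+2\pi|w_1|^2+\pi\textstyle\sum k_i|z_i|^2,\qquad h=a-2\pi|w_0|^2-\pi\sum k_i|z_i|^2 .
\end{equation}
Choose $\psi$ to exchange $p_0$ and $p_1$. Then $\Delta$ has a unique and nondegenerate global maximum $2a$ at $p_0$, and likewise a minimum $-2a$ at $p_1$. Fix a Riemannian distance $d$ on $M$. By compactness there is a $c>0$ such that, for all $t$ and $x$,
\begin{equation}\label{strict}
-2a+c\,d(x,Q)^2\le\Delta_t(x)\le2a-c\,d(x,P)^2 .
\end{equation}

By Lemma \ref{count}, $F$ has two distinct contractible orbits. They form a loop in the complement of the diagonal in $M\times M$. This loop is contractible, because the diagonal has codimension at least four. Evaluation at a pair of points is a fibration of $\Ham(M,\om)$ over that complement. Lifting a contraction, we can replace $F$ by an equivalent Hamiltonian for which both orbits are constant. Move $\iota$ so that they are $P$ and $Q$. Then $dF_t$ vanishes at $P$ and $Q$ for all $t$.

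For a positive integer $l$, the path $\gamma_{lt}\phi^t_F$ is generated by
$$
H_t=(l\Delta_{lt}+F_t)\circ\gamma_{lt}^{-1},
$$
and $H\sim F$. By \eqref{strict}, for large $l$ the points $P$ and $Q$ are a fixed maximum and a fixed minimum of $H$. Finally $\|H\|\ge4al-\|F\|$. \qed

\begin{Remark}\label{uniruled}
Let $M$ be a K\"ahler one-point blow-up of a complex torus of complex dimension three. All its rational curves lie in the exceptional plane, so $M$ is not uniruled. Let $\iota(\Sigma)$ be a smooth conic in that plane. Then $c_1(A)=4$, and we take $k_2=k_3=1$. Choose $\psi$ as above, given near $p_0$ by $(w_0,z_2,z_3)\circ\psi=(z_2,w_1,z_3)$. By \eqref{poles},
$$
\Delta=2a-\pi\bigl(3|w_1|^2+3|z_2|^2+2|z_3|^2\bigr)
$$
near $p_0$. So $\gamma_t$ has a strict fixed maximum near which it is an effective circle action.

This contradicts \cite[Theorem 1.1]{mc} as stated for general loops, which asserts that such a loop forces $M$ to be uniruled. Our loop is not a global circle action, so it is not a counterexample to the statement about Hamiltonian $S^1$-manifolds in \cite[Corollary 1.2]{mc}. We make no use of \cite{mc}.
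\end{Remark}

\subsection{Proof of part (b)}

We must now control the minimum of $\Delta$, and we must allow $c_1(A)=1$. In that case the loop will not have a fixed maximum by itself, and $f$ is used to absorb the excess. We need a way to slide along an arc.

\begin{Lemma}\label{slide}
Let $c$ be an oriented embedded open arc in a symplectic manifold, let $p,q\in c$, and let $V'$ be a neighborhood of the subarc between them. There is a Hamiltonian isotopy with compact support in $V'$ which preserves $c$ and takes $p$ to $q$. The germ at $p$ of its time-one map can be any symplectic germ which takes $p$ to $q$ and preserves the oriented arc.
\end{Lemma}

\begin{proof}
Let $Y$ be a vector field on $c$, with compact support in $V'$, whose flow takes $p$ to $q$. Since $\om(Y,\cdot)$ vanishes on $Tc$, there is a function supported in $V'$ and vanishing on $c$ whose Hamiltonian vector field along $c$ is $Y$. This proves the first claim, and reduces the second to the case $p=q$.

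Take Darboux coordinates centered at $p$ in which $c$ is an axis. The germs $s^{-1}\varphi(sx)$ join the given germ $\varphi$ to its linear part. The group of linear symplectic maps preserving an oriented line is connected. So $\varphi$ is joined to the identity through symplectic germs which fix $0$ and preserve the axis.

Generate this path by functions $K_s$ with $K_s(0)=0$. They vanish on the axis, since $X_{K_s}$ is tangent to it. For a cutoff function $\zeta$ equal to one near $0$, we therefore have $X_{\zeta K_s}=\zeta X_{K_s}$ along the axis. The flow of $\zeta K_s$ is the required isotopy.
\end{proof}

Put $m=c_1(A)\ge1$. Take $k_2=m-2$, $k_i=0$ for $i\ge3$, and $h=\pi|w_1|^2\ge0$. In the coordinates at $p_1$,
\begin{equation}\label{south}
h=a-\pi|w_0|^2-(m-2)\pi|z_2|^2 .
\end{equation}
In the coordinates at $p_0$, let $\alpha$ be the ray on which $z_2\ge0$ is real and all other coordinates vanish. On $\alpha$ we have $h=0$, and $R_t$ fixes $\alpha$ pointwise.

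\medskip
\noindent{\bf Step 1: the position of the sphere.} Let $P_f$ and $Q_f$ be the maximum and minimum points of $f$. Move $\iota$ so that $\iota(\Sigma)$ misses both. Since $\iota(\Sigma)$ has codimension at least two, there is an embedded path $\lambda$ from $P$ to $P_f$ which starts along $\iota(\alpha)$, avoids $Q_f$, and meets $\iota(\Sigma)$ only at $P$. Choose $\eps>0$ and then shrink $\delta$ so that
\begin{equation}\label{room}
f<\max f-\eps\ \text{ on }\iota(W_\delta),\qquad f>\min f+\eps\ \text{ on }\iota(W_\delta)\cup\lambda .
\end{equation}
Shrinking $\delta$ further, we may assume that $h\le a+\eps$ on $W_\delta$ and that $\iota^{-1}(\lambda)\subset\alpha$. The latter is possible because $p_0$ is the only point of $\Sigma$ mapped into $\lambda$, and $\iota$ is injective near $p_0$.

\medskip
\noindent{\bf Step 2: the map $\psi$.} We choose an embedded arc $c$ as follows. It comes down the ray $\alpha$ and passes straight through $p_0$. It then bends within the real $(w_1,z_2)$-plane, with $w_1$ nondecreasing, to join $\mathsf m$. It follows $\mathsf m$ to $p_1$ and continues slightly along the real $w_0$-axis. We can keep the subarc from $p_0$ to $p_1$ inside $V$. Along $c$, up to $p_1$, the function $h$ is nondecreasing, and $h<a$ before $p_1$.

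Cut this subarc into consecutive pieces with neighborhoods $V_1,\dots,V_l\subset V$. If the pieces and neighborhoods are small enough, there are numbers $h_1\le\dots\le h_l$ with $|h-h_i|\le\eps/2$ on $V_i$. By Lemma \ref{slide} there are maps $\psi_i$, supported in $V_i$ and preserving $c$, which take the first endpoint of the $i$-th piece to the last. Put $\psi=\psi_l\circ\dots\circ\psi_1$. We choose the germ of $\psi_l$ so that, near $p_0$,
$$
(w_0,z_2,z_3,\dots,z_n)\circ\psi=(z_2,w_1,z_3,\dots,z_n).
$$
This germ is unitary and preserves the oriented arc, so the lemma allows it. We claim that:
\begin{enumerate}
\item[(1)] $-\eps\le\Delta\le a+\eps$ everywhere;
\item[(2)] $\Delta(p_0)=a$, and $\Delta\le a$ near $p_0$;
\item[(3)] $\Delta<a$ on $\alpha\setminus\{p_0\}$.
\end{enumerate}
The upper bound in (1) follows from $0\le h\le a+\eps$. For the lower bound, suppose that $\psi(x)\ne x$. Let $\psi_i$ and $\psi_{i'}$ be the first and last factors that move the point. Then $x\in V_i$ and $\psi(x)\in V_{i'}$ with $i\le i'$, so $\Delta(x)\ge-\eps$.

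For (2), formula \eqref{south} shows that near $p_0$
$$
\Delta=a-\pi|z_2|^2-(m-1)\pi|w_1|^2 .
$$
This is where $c_1(A)>0$ is used. For (3), note that $\psi$ maps the part of $c$ before $p_0$ to the part before $p_1$, where $h<a$.

\medskip
\noindent{\bf Step 3: absorbing the excess.} By (2), $\Delta_t\le a$ on a neighborhood of $P$ that is independent of $t$. By (3) and the inclusion $\iota^{-1}(\lambda)\subset\alpha$, we have $\Delta_t<a$ on $\lambda\setminus\{P\}$ for all $t$. By compactness, $\lambda$ has a connected open neighborhood $O$ on which $\Delta_t\le a$ for all $t$, and on which $f>\min f+\eps$.

Choose a Hamiltonian diffeomorphism $\theta$, compactly supported in $O$, with $\theta(P_f)=P$. Put $f'=f\circ\theta^{-1}$. We claim that for all $t$
\begin{equation}\label{final}
\min f\le\Delta_t+f'\le a+\max f .
\end{equation}
The upper bound holds on $O$ because $\Delta_t\le a$ there. On $\iota(W_\delta)\setminus O$ we have $f'=f$, and it follows from (1) and \eqref{room}. The lower bound holds on $\iota(W_\delta)\cup O$, because $f'>\min f+\eps$ and $\Delta_t\ge-\eps$ there. Outside $\iota(W_\delta)$ we have $\Delta_t=0$, and both bounds are clear.

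The upper bound in \eqref{final} is attained at $P$, and the lower bound at $Q_f$. Both points are fixed by the loop $\gamma_t$ of Lemma \ref{loop}. Hence $H'_t=(\Delta_t+f')\circ\gamma_t^{-1}$ is quasi-autonomous, with
$$
\|H'\|^+=\|f\|^++a,\qquad\|H'\|^-=\|f\|^- .
$$
The Hamiltonian $H=H'\circ\theta$ has the same properties. It generates the path $(\theta^{-1}\gamma_t\theta)\,\phi^t_f$, so $H\sim f$. \qed

\begin{thebibliography}{99}

\bibitem{bx1} S. Bai and G. Xu, \emph{Arnold conjecture over integers}, arXiv:2209.08599.

\bibitem{bx2} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: foundations}, arXiv:2606.15847.

\bibitem{bp} M. Bialy and L. Polterovich, \emph{Geodesics of Hofer's metric on the group of Hamiltonian diffeomorphisms}, Duke Math. J. 76 (1994).

\bibitem{ch} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

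\bibitem{em} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-principle}, Amer. Math. Soc., 2002.

\bibitem{gg} V. Ginzburg and B. G\"urel, \emph{Conley conjecture revisited}, arXiv:1609.05592.

\bibitem{gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{hs} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, in The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem{jy} H. Jiao and H. Yuan, \emph{Hamiltonian diffeomorphisms with one or two fixed points}, arXiv:2612.09909.

\bibitem{ke} E. Kerman, \emph{Hofer's geometry and Floer theory under the quantum limit}, arXiv:math/0703064.

\bibitem{kl} E. Kerman and F. Lalonde, \emph{Length minimizing Hamiltonian paths for symplectically aspherical manifolds}, arXiv:math/0206220.

\bibitem{ki} A. Kislev, \emph{Compactly supported Hamiltonian loops with non zero Calabi invariant}, arXiv:1310.1555.

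\bibitem{lm} F. Lalonde and D. McDuff, \emph{Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, I and II}, Invent. Math. 122 (1995).

\bibitem{li} T.-J. Li, \emph{Existence of symplectic surfaces}, arXiv:0812.4929.

\bibitem{mc} D. McDuff, \emph{Hamiltonian $S^1$-manifolds are uniruled}, arXiv:0706.0675.

\bibitem{oh1} Y.-G. Oh, \emph{Spectral invariants and length minimizing property of Hamiltonian paths}, arXiv:math/0212337.

\bibitem{oh2} Y.-G. Oh, \emph{Spectral invariants, analysis of the Floer moduli space, and geometry of the Hamiltonian diffeomorphism group}, Duke Math. J. 130 (2005).

\bibitem{op} K. Ono and A. Pajitnov, \emph{On the fixed points of a Hamiltonian diffeomorphism in presence of fundamental group}, arXiv:1405.2505.

\bibitem{oa} OpenAI, \emph{Sharpness of the cyclic integral Floer bound below the stable Morse number}, preprint, 2026, github.com/openai/math.

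\bibitem{pss} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.

\bibitem{po} L. Polterovich, \emph{The geometry of the group of symplectic diffeomorphisms}, Birkh\"auser, 2001.

\bibitem{sc} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000).

\bibitem{us} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. 144 (2008).

\bibitem{uz} M. Usher and J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. 20 (2016).

\end{thebibliography}

\end{document}
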